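\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}

\title[Absence of quantum revivals on $\T^{2d}$]{Absence of quantum revivals for a family of symplectic automorphisms of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a hyperbolic matrix $A$ in $Sp(2d,\Z)$ whose powers are all irreducible, the only known source of non-equidistributed eigenfunctions is a wave packet that refocuses periodically. We rule this out for a family of matrices which contains explicit examples on $\T^{12}$: in the semiclassical limit, no state can be periodically localized during a fixed fraction of its period. No value of the Planck constant is excluded, and the period is an arbitrary large real number that may depend on it. We show that such a state forces a congruence $\Psi(A)\equiv0\bmod N$, where $\Psi$ is a product of distinct cyclotomic polynomials of total degree $O(\log N)$. We then prove, for five suitable eigenvalues $\beta_i$ of $A$ and uniformly over all such products,
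$$\log\Nm\big(\Psi(\beta_1),\ldots,\Psi(\beta_5)\big)=o(\deg\Psi).$$
For $\Psi=X^n-1$, this is the gcd bound of Bugeaud, Corvaja and Zannier. Quantum unique ergodicity for these matrices remains open.
\end{abstract}

\maketitle

\section{Introduction}

The Quantum Unique Ergodicity conjecture of Rudnick and Sarnak~\cite{RS} predicts that all high energy eigenfunctions of a negatively curved manifold equidistribute. The entropy bounds of Anantharaman and Nonnenmacher~\cite{An},~\cite{AN} limit the ways in which this could fail. They leave open the following scenario: a wave packet stays localized for some time, spreads over the phase space, refocuses, and starts again. Averaging such a \emph{revival} over time produces an eigenfunction with a scar.

This scenario does occur for the quantization $M_\kappa(A)$ of a hyperbolic matrix $A$ in $SL(2,\Z)$. Let $\lambda$ be its Lyapunov exponent and let $N=(2\pi\hbar)^{-1}$. For a sparse sequence of integers $N$, a power $M_\kappa(A)^T$ with $T\sim2\lambda^{-1}\log N$ is scalar, and a coherent state remains localized during half of this period. Faure, Nonnenmacher and De Bi\`evre~\cite{FNDB} deduced that $\frac12(\delta_0+\mathrm{Leb})$ is a semiclassical measure. The weight $\frac12$ is optimal~\cite{FN}.

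For $A$ in $Sp(2d,\Z)$ with $d\geq2$, Kelmer~\cite{Ke} found a second obstruction to equidistribution, which requires an invariant rational isotropic subspace. When all powers of $A$ are irreducible, no counterexample is known, and it is natural to ask whether some of these Anosov maps are quantum uniquely ergodic. Equidistribution is known for Hecke eigenfunctions~\cite{KR1},~\cite{Ke} and, under suitable assumptions on $A$, for all eigenfunctions along a set of integers $N$ of density one~\cite{KR2},~\cite{KORS}. The two-dimensional example shows that the remaining integers cannot be ignored. Results that hold for every $N$ include bounds on the weight of scars~\cite{BoDB}, Rivi\`ere's entropy bound~\cite{Ri}, support theorems~\cite{DJ},~\cite{Ki}, and the existence of a Lebesgue component for joint eigenfunctions of two commuting maps~\cite{RW}. None of them excludes revivals.

The closest result in this direction is due to Corvaja, Rudnick and Zannier~\cite{CRZ}. They prove that, if $A$ has two multiplicatively independent eigenvalues, then its order modulo $N$ grows faster than $\log N$. Thus \emph{all} states cannot revive simultaneously at a logarithmic time. This gives no information on an individual state, whose period could be much smaller than the order of $A$, and even much smaller than $\log N$. In this article, we treat individual states and all periods.

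\subsection{Statement of the main theorem}

We work with the following class of matrices.

\begin{defi}\label{d:resonant}
Five algebraic units $\beta_1,\ldots,\beta_5$ in $\C$ form a \emph{resonant family} if they generate a multiplicative group of rank two and if the numbers $\log|\beta_i|$ are pairwise linearly independent over $\Q$. A matrix $A$ in $Sp(2d,\Z)$ is \emph{resonant} if it is hyperbolic, diagonalizable over $\C$, and if its spectrum contains a resonant family.
\end{defi}

In section~\ref{s:example}, we construct a resonant matrix in $Sp(12,\Z)$ whose powers are all irreducible.

Let $\mathcal{H}_N(\kappa)$ be the space of quantum states and let $W(k)$, $k\in\Z^{2d}$, be the Weyl quantizations of the characters of the torus (see section~\ref{s:quantum}). We denote by $(\mathbf{e}_i)$ the canonical basis of $\Z^{2d}$. A unit vector $\phi$ is said to be \emph{$\eta$-localized} if
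$$|\langle\phi,W(\mathbf{e}_i)\phi\rangle|\geq1-\eta\qquad\text{for }1\leq i\leq2d.$$
This is a macroscopic condition. It holds as soon as most of the mass of $\phi$ lies in a ball of small fixed radius, with an arbitrary center. Our main result is:

\begin{theo}\label{t:main}
Let $A$ be a resonant matrix. There exists $\eta>0$, depending only on $A$, such that the following holds for every $\delta>0$ and every $N\geq N_0(A,\delta)$. For every real number $T\geq2/\delta$ and every unit vector $\phi$ in $\mathcal{H}_N(\kappa)$, there is an integer $t$ with
$$\dist(t,T\Z)\leq\delta T$$
such that $M_\kappa(A)^t\phi$ is not $\eta$-localized.
\end{theo}

The points of the statement are that $\delta$ is arbitrarily small, that $N_0$ does not depend on $T$, and that there is no exceptional set of integers $N$. For $d=1$, the short periods recalled above show that the conclusion fails for every $\delta<\frac14$. In terms of eigenfunctions, we obtain the following consequences, where $\mu_\phi$ is the anti-Wick measure of $\phi$.

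\begin{coro}\label{c:main}
Let $A$ and $\eta$ be as in theorem~\ref{t:main}.
\begin{enumerate}
\item For every $\delta>0$, there exist $N_1$ and $T_1$ such that, for all integers $N\geq N_1$ and $T\geq T_1$, every unit eigenvector $\phi$ of $M_\kappa(A)^T$ and every ball $B$ of radius $e^{-\delta T}$, one has $\mu_\phi(B)<1-\eta/5$.
\item Fix $K\geq1$. Along a sequence $N\to\infty$, let $\phi_N$ be a unit vector which is a sum of eigenvectors of $M_\kappa(A)$ with eigenvalues $e^{2i\pi(\theta'_N+j\theta_N)}$, $0\leq j\leq K$. Then every atom of every accumulation point of $(\mu_{\phi_N})$ has mass less than $1-\eta/5$.
\end{enumerate}
\end{coro}

The bound in the second part does not deteriorate with $K$: a ladder of equally spaced eigenphases cannot be summed into a wave packet. The main estimate behind these results is arithmetic. We write $\Nm$ for the absolute norm of an ideal.

\begin{theo}\label{t:gcd}
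Let $\beta_1,\ldots,\beta_5$ be a resonant family in a number field $L\subset\C$. For every $\epsilon>0$, there exists $C_\epsilon$ such that, for every product $\Psi$ of distinct cyclotomic polynomials,
$$\log\Nm\big(\Psi(\beta_1),\ldots,\Psi(\beta_5)\big)\leq\epsilon\deg\Psi+C_\epsilon.$$
\end{theo}

For $\Psi=X^n-1$, two independent numbers suffice, by the theorem of Bugeaud, Corvaja and Zannier~\cite{BCZ},~\cite{CZ}. We use that theorem, so $C_\epsilon$ and $N_0$ are ineffective. It does not directly cover even a single cyclotomic polynomial $\Phi_n$, since $\varphi(n)/n$ can tend to $0$. For $\Psi=\prod_{n\leq m}\Phi_n$, the least $q$ such that $\Psi$ divides $X^q-1$ is exponential in $\sqrt{\deg\Psi}$.

We fall short of proving quantum unique ergodicity for resonant matrices, for two reasons. First, theorem~\ref{t:main} concerns states that are almost completely localized, whereas a general failure of equidistribution may be a small bias. Second, it concerns return times governed by one frequency $1/T$. With two independent frequencies, our argument no longer produces a cyclotomic relation. What we prove is that, for the example of section~\ref{s:example}, neither of the two known mechanisms for a counterexample is available.

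\subsection{Strategy of the proof}

The operators $W(k)$ and $W(A^tl)$ commute up to a phase, which is read from the matrix $A^t/N$ modulo $1$. This is exact at all times, including those beyond the Ehrenfest time. If a state is localized at many times, we show that the corresponding phases are scalar products of short vectors. The minors of the matrix of phases are then exponentially small. They are also rational numbers with denominator $N^{2d}$, so the matrix has small rank. As $A$ has finite order modulo $N$, this yields a cyclotomic relation of degree $O(\log N)$. The use of small integral determinants goes back to Pisot and Salem~\cite{Sa}, and Konyagin~\cite{Ko} derived linear recurrences from small fractional parts in his work on Gauss sums.

To prove theorem~\ref{t:gcd}, we write the $\beta_i$ as monomials in two units. Each common prime divisor then determines a torsion point of $(\C^*)^2$ at which five monomials are roots of $\Psi$. We show that these five conditions are restrictive. Apart from a sparse set, the solutions lie in full groups of $q$-torsion points, and the sum of these integers $q$ is $O(\deg\Psi)$. On these groups we apply~\cite{CZ}. On the sparse set we use auxiliary polynomials of small degree. The main difficulty is to ensure that they do not vanish at our two units. For this, we cut the sparse set at random into pieces that are essentially invariant under a large torsion group. The polynomials become lacunary, and Baker's theorem shows that one of their monomials dominates.

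\subsection{Organization of the article}

Section~\ref{s:quantum} fixes the quantization and section~\ref{s:example} gives the example. In section~\ref{s:relation}, we derive the cyclotomic relation. In section~\ref{s:proof}, we deduce theorem~\ref{t:main} and its corollary from theorem~\ref{t:gcd}, which is proved in section~\ref{s:estimate}. Two counting lemmas are proved in the appendices.

\section{Quantum mechanics on the $2d$-torus}\label{s:quantum}

We use the standard quantization of $\T^{2d}=\mathbb{R}^{2d}/\Z^{2d}$, for which we refer to~\cite{BDB},~\cite{BoDB} and~\cite[section~2]{Ri}. The symplectic form is $\sigma(k,l)=\langle k,Jl\rangle$, with $J=\left(\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right)$. Hermitian products are antilinear in the first variable.

\subsection{Weyl operators and the propagator}

Let $A$ in $Sp(2d,\Z)$ be hyperbolic. For every $N\geq1$, there is a Floquet parameter $\kappa$ such that $A$ is quantized by a unitary operator $M=M_\kappa(A)$ on a Hilbert space $\mathcal{H}_N(\kappa)$ of dimension $N^d$. Any such $\kappa$ may be used. The Weyl quantization of the character $\chi_k(z)=e^{-2i\pi\langle Jk,z\rangle}$ is a unitary operator $W(k)$, and
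\begin{equation}\label{e:weyl}
W(k)W(l)=e^{2i\pi\sigma(k,l)/N}W(l)W(k),\qquad MW(k)M^{-1}=W(Ak).
\end{equation}
Up to a scalar of modulus one, $W(k)$ depends only on $k$ modulo $N$. If $P$ is the order of $A$ modulo $N$, the set of times $t$ at which $M^t\phi$ is $\eta$-localized is therefore $P$-periodic.

\subsection{Anti-Wick measures}

The anti-Wick quantization associates to every unit vector $\phi$ a probability measure $\mu_\phi$ on $\T^{2d}$, whose Fourier coefficients are $\mu_\phi(\chi_k)=e^{-\pi|k|^2/(2N)}\langle\phi,W(k)\phi\rangle$. In particular,
\begin{equation}\label{e:antiwick}
|\langle M^t\phi,W(k)M^t\phi\rangle|\geq|\mu_\phi(\chi_{A^{-t}k})|.
\end{equation}

\section{An irreducible resonant matrix}\label{s:example}

\begin{prop}
There is a resonant matrix $A$ in $Sp(12,\Z)$ such that the characteristic polynomial of $A^n$ is irreducible over $\Q$ for every $n\geq1$.
\end{prop}

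\begin{proof}
Consider
$$g(X)=X^3-(8+\sqrt2)X^2+(8-\sqrt2)X-1.$$
Its sign changes show that it has roots $a_1\in(\frac15,\frac14)$, $a_2\in(\frac12,\frac35)$ and $a_3\in(8,9)$. They are units with product $1$. None of these intervals contains a power of $1+\sqrt2$, so $g$ is irreducible over $\Q(\sqrt2)$. Its discriminant is $453$, which is not a square in this field, so its Galois group is $S_3$. The conjugate of $g$ under $\sqrt2\mapsto-\sqrt2$ has roots $a_i^{-1}$. Hence the splitting field is Galois over $\Q$, and its group consists of the twelve maps $a_i\mapsto a_{\tau(i)}^{s}$, with $\tau\in S_3$ and $s=\pm1$.

The representation of $S_3$ on $\Q^3/\Q(1,1,1)$ is irreducible and $a_3\neq1$. Thus the only multiplicative relations between the $a_i$ are the powers of $a_1a_2a_3=1$. Set $\beta=a_1^3a_2$. Its conjugates correspond to the permutations of $\pm(3,1,0)$, which are twelve distinct nonzero vectors modulo $(1,1,1)$. They have the same length for an invariant norm, so two of them are proportional only if they are opposite. As the $a_i$ are positive, the conjugates of $\beta$ are twelve distinct positive numbers $\beta_1^{\pm1},\ldots,\beta_6^{\pm1}$, and $\beta_1,\ldots,\beta_5$ is a resonant family. Every power $\beta^n$ also has degree $12$.

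The minimal polynomial of $\beta$ is $X^6h(X+X^{-1})$, with $h$ monic of degree $6$ in $\Z[Y]$. On $\Z[Y]/(h)$ with basis $1,\ldots,Y^5$, let $B$ be the matrix of multiplication by $Y$. Let $G$ be the matrix of the bilinear form which takes the coefficient of $Y^5$ in a product. Then $G$ is symmetric and unimodular, and ${}^tBG=GB$. It follows that
$$A=\begin{pmatrix}B&-G^{-1}\\ G&0\end{pmatrix}$$
belongs to $Sp(12,\Z)$. Its characteristic polynomial is $\det(X^2-XB+1)=X^6h(X+X^{-1})$.
\end{proof}

\section{From revivals to cyclotomic relations}\label{s:relation}

The result of this section does not use the resonance assumption.

\begin{prop}\label{p:relation}
Let $A$ in $Sp(2d,\Z)$ be hyperbolic and diagonalizable. There exist $\eta>0$ and $C_A$ with the following property. Let $\delta>0$, $T\geq2/\delta$ and $N\geq2$. Suppose that $M^t\phi$ is $\eta$-localized for every integer $t$ with $\dist(t,T\Z)\leq\delta T$. Then there is a product $\Psi$ of distinct cyclotomic polynomials such that
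$$\Psi(A)\equiv0\bmod N\qquad\text{and}\qquad\deg\Psi\leq C_A\,\delta^{-1}\log N.$$
\end{prop}

\subsection{The matrix of commutation phases}

For a finite complex matrix $X$, let $\gamma(X)$ be the infimum of $\max_a\|u_a\|\max_b\|v_b\|$ over all representations $X_{ab}=\langle u_a,v_b\rangle$ in a Hilbert space. This is the classical factorization norm. It dominates the entries of $X$, it is invariant under transposition, and it does not increase when one passes to a submatrix. Taking tensor products shows that it is submultiplicative for the entrywise product. Taking exterior products shows that
\begin{equation}\label{e:hadamard}
\text{every minor of size $r$ of $X$ has modulus at most }\gamma(X)^r.
\end{equation}
Finally, $\gamma(XB)\leq\gamma(X)\|B\|_1$, where $\|B\|_1$ is the largest $\ell^1$ norm of a column of $B$.

\begin{lemm}\label{l:phases}
Let $\eta\leq1/100$, let $\phi$ be a unit vector and let $(k_a)$ be a finite family in $\Z^{2d}$ with $|\langle\phi,W(k_a)\phi\rangle|\geq1-\eta$. Let $\varepsilon_{ab}\in(-\frac12,\frac12]$ be congruent to $\sigma(k_a,k_b)/N$ modulo $1$. Then $\gamma(\varepsilon)\leq\eta$.
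\end{lemm}

\begin{proof}
Set $c_a=\langle\phi,W(k_a)\phi\rangle$, and write $W(k_a)^*\phi=\overline{c_a}(\phi+u_a)$ and $W(k_a)\phi=c_a(\phi+v_a)$. The vectors $u_a$ and $v_a$ are orthogonal to $\phi$, with squared norm $|c_a|^{-2}-1\leq2.1\eta$. Thus
$$\langle\phi,W(k_a)W(k_b)\phi\rangle=c_ac_b(1+g_{ab}),\qquad g_{ab}=\langle u_a,v_b\rangle,\qquad\gamma(g)\leq2.1\eta.$$
By~\eqref{e:weyl}, $e^{2i\pi\varepsilon_{ab}}=(1+g_{ab})/(1+g_{ba})$. Since the $g_{ab}$ are small, this gives $2i\pi\varepsilon_{ab}=\log(1+g_{ab})-\log(1+g_{ba})$ with principal logarithms. We expand them in power series and find $\gamma(\varepsilon)\leq\pi^{-1}\sum_{j\geq1}(2.1\eta)^j\leq\eta$.
\end{proof}

\subsection{A bound on the rank}

We begin the proof of proposition~\ref{p:relation}. Let $\Pi_+$ and $\Pi_-$ be the spectral projectors of $A$ on its unstable and stable spaces, and let $\lambda$ be its smallest positive Lyapunov exponent. We fix $\eta\leq1/100$ so small that $\eta(1+\|A\|_1)<1$ and
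\begin{equation}\label{e:eta}
\eta\left(\|A^{-n}\Pi_+\|_1+\|A^n\Pi_-\|_1\right)\leq e^{-\lambda n}\qquad\text{for all }n\geq0.
\end{equation}

If $T$ is irrational, every class modulo $P$ contains an integer within $\delta T$ of $T\Z$. Then $M^t\phi$ is $\eta$-localized at all times, and we may replace $T$ by any larger rational number. So we assume that $T=Q/a$, with $Q$ and $a$ coprime positive integers. We set
$$t_j=\lfloor jT\rfloor\qquad\text{and}\qquad n=\lfloor\delta T\rfloor-1\geq\max(1,\delta T/3).$$
For $t$ in $\Z$, let $E_t$ be the matrix with entries in $(-\frac12,\frac12]$ which is congruent to $JA^t/N$ modulo $1$. It depends only on $t$ modulo $P$. Since $t_{j+a}=t_j+Q$, we can form the block matrices
$$\EE_s=\big(E_{s+t_{j'}-t_j}\big)_{j,j'\in\Z/aP\Z},\qquad|s|\leq n.$$
The entries of $\EE_s$ are congruent to the numbers $\sigma(A^{t_j}\mathbf{e}_i,A^{s+t_{j'}}\mathbf{e}_{i'})/N$. The times $-t_j$ and $-s-t_{j'}$ are within $\delta T$ of $T\Z$. Hence~\eqref{e:weyl} and lemma~\ref{l:phases} give $\gamma(\EE_s)\leq\eta$.

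For $-n\leq s<n$, the matrix $\EE_{s+1}-\EE_s(I\otimes A)$ has integer entries of modulus at most $\eta(1+\|A\|_1)<1$. Therefore
\begin{equation}\label{e:recurrence}
\EE_s=\EE_0(I\otimes A^s)\qquad\text{for }|s|\leq n.
\end{equation}
It follows that $\EE_0=\EE_n(I\otimes A^{-n}\Pi_+)+\EE_{-n}(I\otimes A^n\Pi_-)$, and~\eqref{e:eta} gives $\gamma(\EE_0)\leq e^{-\lambda n}$.

On the other hand, $\EE_0=V'+V/N$, where $V$ and $V'$ are integer matrices and $V$ has rank at most $2d$. Expanding by columns, we see that every minor of $\EE_0$ belongs to $N^{-2d}\Z$. By~\eqref{e:hadamard}, a nonzero minor of size $r$ satisfies $N^{-2d}\leq e^{-\lambda nr}$. Thus
\begin{equation}\label{e:rank}
\rank\EE_0\leq\frac{6d\log N}{\lambda\delta T}.
\end{equation}

\subsection{Counting the frequencies}

Let $\U$ be the group of all roots of unity, $\U_q$ its subgroup of order $q$, and $L$ the field generated by the eigenvalues of $A$. We need a standard fact from Kummer theory: if $\beta$ is an eigenvalue of $A$ and $\xi^a=\beta$, then
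\begin{equation}\label{e:kummer}
[L(\U,\xi):L(\U)]\geq a/C,
\end{equation}
with $C$ depending only on $A$. Indeed, this degree equals $a/m$, where $m$ is the largest divisor of $a$ such that $\beta$ is an $m$-th power in $L(\U)$. The polynomial $X^m-\beta$ then has an abelian Galois group over $L$. By a theorem of Schinzel~\cite[theorem~2]{Sc}, this implies that $\beta^{|\U\cap L|}$ is an $m$-th power in $L$. As $\beta$ has infinite order in the finitely generated group of units of $L$, the integer $m$ is bounded.

Let $v\in L^{2d}$ be an eigenvector for $\beta$, and define fractional powers by $\beta^{k/a}=\xi^k$. The sequence of vectors
$$f(j)=\beta^{jT-t_j}E_{t_j}v$$
has period $aP$. We write $f(j)=\sum_{z\in\Sigma}\hat f(z)z^j$, where $\Sigma\subset\U$ and all $\hat f(z)$ are nonzero. The integer $t_{j'}-t_j-t_{j'-j}$ equals $0$ or $1$, and~\eqref{e:recurrence} gives $E_{t_k+1}=E_{t_k}A$ for every $k$. Consequently,
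$$E_{t_{j'}-t_j}v=\beta^{jT-t_j}\,\beta^{t_{j'}-j'T}f(j'-j).$$
So the block matrix $(f(j'-j))_{j,j'}$ has rank at most $\rank\EE_0$. Its rows span a translation invariant space, with basis the sequences $(z^{j'})_{j'}$ for $z$ in $\Sigma$. Hence $|\Sigma|\leq\rank\EE_0$.

An automorphism of $L(\U,\xi)$ over $L(\U)$ multiplies $\xi$ by some $\omega$ in $\U_a$, and it multiplies $f(j)$ by $\omega^{Qj}$. Since it fixes the roots of unity, it preserves the set of frequencies of $f$. Thus $\omega^Q\Sigma=\Sigma$. By~\eqref{e:kummer} and since $Q$ is prime to $a$, the set $\Sigma$ is invariant under a subgroup of $\U_a$ of order at least $a/C$. The sequence $f(aj)=E_{jQ}v$ has its frequencies among the $z^a$, so it has at most $C|\Sigma|/a$ of them.

We now let $v$ run over a basis of eigenvectors. The set $\Sigma'$ of frequencies of the periodic sequence of matrices $(E_{jQ})_j$ satisfies $|\Sigma'|\leq2dC\rank(\EE_0)/a$. These matrices are rational, so $\Sigma'$ is Galois invariant. Hence
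$$\Phi(X)=\prod_{z\in\Sigma'}(X-z)=\sum_jc_jX^j$$
has integer coefficients, and $\sum_jc_jE_{jQ}=0$. Reducing modulo $1$, we find $\Phi(A^Q)\equiv0\bmod N$. The polynomial $\Psi(X)=\Phi(X^Q)$ is a product of distinct cyclotomic polynomials, and its degree is $Q|\Sigma'|\leq2dCT\rank\EE_0$. Together with~\eqref{e:rank}, this proves proposition~\ref{p:relation}.\hfill$\square$

\section{Proof of theorem~\ref{t:main}}\label{s:proof}

\subsection{The conclusion}

Let $\eta$ be given by proposition~\ref{p:relation}, and suppose that the conclusion of the theorem fails for some $N\geq2$, $T$ and $\phi$. We obtain a polynomial $\Psi$ such that $\Psi(A)/N$ is an integer matrix. Its eigenvalues $\Psi(\beta_i)/N$ are algebraic integers, so $N$ divides the ideal generated by the $\Psi(\beta_i)$. Theorem~\ref{t:gcd} with $\epsilon=\delta/(2C_A)$ gives
$$\log N\leq\epsilon\deg\Psi+C_\epsilon\leq\tfrac12\log N+C_\epsilon.$$
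This bounds $N$ in terms of $A$ and $\delta$.\hfill$\square$

\subsection{Proof of corollary~\ref{c:main}}

For the first part, choose $c>0$, depending on $A$, such that $\|A^t\|\leq e^{\delta T/2}$ for $|t|\leq c\delta T$. For these $t$ and for $T$ large, the characters $\chi_{A^{-t}\mathbf{e}_i}$ oscillate by at most $\eta/2$ on $B$. If $\mu_\phi(B)\geq1-\eta/5$, inequality~\eqref{e:antiwick} shows that $M^t\phi$ is $\eta$-localized for $|t|\leq c\delta T$. As $\phi$ is an eigenvector of $M^T$, the same holds whenever $\dist(t,T\Z)\leq c\delta T$. This contradicts theorem~\ref{t:main} for $N$ large.

For the second part, suppose that $\mu_{\phi_N}$ converges to a measure with an atom of mass at least $1-\eta/5$. All the Fourier coefficients of the limit have modulus at least $1-2\eta/5$. So, for each fixed $s$, the state $M^s\phi_N$ is $\eta/2$-localized when $N$ is large. Set $\delta=\eta/(16\pi K)$ and $\theta=\theta_N$. If $\dist(t\theta,\Z)\leq2\delta$, the spectral theorem shows that $M^t\phi_N$ is within $\eta/4$ of a unimodular multiple of $\phi_N$. Then $M^{t+s}\phi_N$ is $\eta$-localized.

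By Dirichlet's theorem, there are coprime integers $k$ and $m$, with $1\leq m\leq\lceil2/\delta\rceil$, such that $\vartheta=m\theta-k$ satisfies $|\vartheta|\leq\delta/2$. Let $t$ be an integer with $\dist(t\vartheta,\Z)\leq\delta$. Then $t\theta$ is within $\delta$ of $m^{-1}\Z$, so there is $0\leq s<m$ such that $\dist((t-s)\theta,\Z)\leq\delta+|\vartheta|\leq2\delta$. Hence $M^t\phi_N$ is $\eta$-localized. This contradicts theorem~\ref{t:main} with $T=1/|\vartheta|$, or with any $T$ if $\vartheta=0$.\hfill$\square$

\section{The main estimate: proof of theorem~\ref{t:gcd}}\label{s:estimate}

Write $\Psi=\prod_{n\in S}\Phi_n$ and let $R\subset\U$ be its set of roots, so that $|R|=\deg\Psi=\sum_{n\in S}\varphi(n)$. From now on, constants $C$ and $c$ depend only on $L$ and on the $\beta_i$.

For $k\geq1$, the polynomial $\Psi(X)$ divides $\tilde\Psi(X^k)$, where $\tilde\Psi$ has simple roots at the $k$-th powers of the elements of $R$. We may therefore replace the $\beta_i$ by a common power, and assume that they generate a free group with basis $x=(x_1,x_2)$. We write $\beta_i=x^{v_i}$ with $v_i\in\Z^2$. The vectors $v_i$ generate $\Z^2$ and are pairwise independent. The numbers $\log|x_1|$ and $\log|x_2|$ are linearly independent over $\Q$. For a finite Galois invariant set $R'\subset\U$, we introduce the finite set
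$$Z(R')=\{\zeta\in\U^2:\ \zeta^{v_i}\in R'\text{ for }1\leq i\leq5\}.$$

\subsection{A weight on torsion points}

For each prime $\p$ of $L$, we fix an extension of the valuation $v_\p$ to $\overline\Q$. There is a unique $\zeta_\p\in\U^2$, of order prime to the residue characteristic, which is congruent to $x$. By Hensel's lemma, its coordinates lie in the completion $L_\p$. Let $\nu_\p\geq1$ be the largest integer such that $x\equiv\zeta_\p\bmod\p^{\nu_\p}$. For $Z\subset\U^2$, we set
$$\w(Z)=\sum_{\p:\ \zeta_\p\in Z}\nu_\p\log\Nm\p.$$
If a Laurent polynomial $F$ with integer coefficients vanishes on $Z$ and if $F(x)\neq0$, then
\begin{equation}\label{e:liouville}
\w(Z)\leq\log\Nm(F(x)).
\end{equation}

\begin{lemm}\label{l:reduction}
One has $\log\Nm(\Psi(\beta_1),\ldots,\Psi(\beta_5))\leq\w(Z(R))+C\sum_{n\in S}\log n+C$.
\end{lemm}

\begin{proof}
Let $\p$ lie above $p$ and let $n_i$ be the order of $\zeta_\p^{v_i}$. The prime $\p$ divides $\Phi_n(\beta_i)$ only if $n=n_ip^j$ with $j\geq0$. For $j=0$, the valuation is $v_\p(\beta_i-\zeta_\p^{v_i})$. The minimum of these five numbers is $\nu_\p$, because the $v_i$ generate $\Z^2$. Moreover, all the $n_i$ belong to $S$ exactly when $\zeta_\p\in Z(R)$. This accounts for the term $\w(Z(R))$, and it remains to bound the sum of all contributions with $j\geq1$.

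In that case, $\Phi_n(\beta_i)$ divides $(u^p-1)/(u-1)$, where $u=\beta_i^{n/p}\equiv1\bmod\p$. This quotient has valuation $v_\p(p)$ as soon as $(p-1)v_\p(u-1)>v_\p(p)$. The condition holds if $p>[L:\Q]+1$, and for the other primes it holds if $j$ is large. So it fails for finitely many pairs $(\p,n)$, whose contribution is bounded. For given $n$ and $i$, the other pairs contribute at most $[L:\Q]\sum_{p|n}\log p$.
\end{proof}

We will use three bounds on $\w$.

\begin{lemm}\label{l:three}
There is $c_0\in(0,1]$ such that the following holds.
\begin{enumerate}
\item[(a)] For every finite subgroup $H$ of $\U^2$, one has $\w(H)\leq C|H|^{1/2}$.
\item[(b)] As $q\to\infty$, one has $\w(\U_q^2)=o(q)$.
\item[(c)] If $D$ is a large enough integer and $Y\subset\U^2$ is Galois invariant with $1\leq|Y|\leq D^{c_0}$, then
$$\w(\{\zeta:\ \zeta^D\in Y\})\leq CD|Y|^{1/2}.$$
\end{enumerate}
\end{lemm}

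\begin{proof}
(a) The monomials that equal $1$ on $H$ form a lattice of index $|H|$ in $\Z^2$. By Minkowski's theorem, it contains a vector $k\neq0$ with $|k|_\infty\leq|H|^{1/2}$. We apply~\eqref{e:liouville} to $X^k-1$.

(b) The weight $\w(\U_q^2)$ is at most $\log\Nm(x_1^q-1,x_2^q-1)$. For multiplicatively independent units $x_1$ and $x_2$, this is $o(q)$ by the number field version of the Bugeaud--Corvaja--Zannier theorem~\cite[corollary~1]{CZ}.

(c) Let $m=\lceil2|Y|^{1/2}\rceil$ and $h=5m^2$. There are more than $h^{4|Y|}$ polynomials of degree less than $m$ in each of two variables with coefficients in $\{0,\ldots,h\}$. Their values at a point of $Y$ lie in a disc of radius $hm^2$, which is covered by $(5hm^2)^2=h^4$ squares of side $\frac12$. Taking a difference, we find a polynomial $F\neq0$, with integer coefficients bounded by $h$, such that $|F|<1$ on $Y$. As $Y$ is Galois invariant, the values of $F$ on $Y$ are algebraic integers whose conjugates all have modulus less than $1$. So they vanish.

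By Baker's theorem~\cite[theorem~3.1]{Ba}, there is $C_1\geq1$, depending only on $x$, such that
$$\big|k_1\log|x_1|+k_2\log|x_2|\big|\geq m^{-C_1}\qquad\text{for }k\in\Z^2,\ 0<|k|_\infty\leq m.$$
Take $c_0=1/C_1$. Since $m\leq3D^{c_0/2}$, the moduli of two distinct monomials of $F$ at the point $(x_1^D,x_2^D)$ differ by a factor at least $\exp(3^{-C_1}D^{1/2})$. For $D$ large, this exceeds $hm^2$. The largest monomial then dominates the sum of the others, and $F(x_1^D,x_2^D)\neq0$. We apply~\eqref{e:liouville} to $F(X_1^D,X_2^D)$ and obtain the bound $CmD$.
\end{proof}

\subsection{Types}

Let $\zeta\in\U^2$ have order $q$. We write $\zeta=\exp(2i\pi k/q)$, where $k\in(\Z/q\Z)^2$ is primitive. The order of $\zeta^{v_i}$ is
$$n_i=q/e_i,\qquad\text{where }e_i=\gcd(q,\langle v_i,k\rangle).$$
We call $(q;e_1,\ldots,e_5)$ the \emph{type} of $\zeta$, and we identify a type with the set of points that have it. Types are Galois invariant, and $Z(R)$ is the union of the types for which all the $n_i$ belong to $S$. We set
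$$e=\operatorname{lcm}(e_1,\ldots,e_5),\qquad\Delta=\prod_{i<j}|\det(v_i,v_j)|.$$
A common divisor of $e_i$ and $e_j$ divides $q$ and both coordinates of $\det(v_i,v_j)k$. Since $k$ is primitive, we get
\begin{equation}\label{e:coprime}
\gcd(e_i,e_j)\text{ divides }\Delta\text{ for }i\neq j,\qquad\text{hence}\qquad e_1\cdots e_5\leq\Delta^4e.
\end{equation}
Let $\rho\in(0,\frac12)$ be a small constant, which will be chosen in paragraph~\ref{ss:random} in terms of $c_0$ only. A type is \emph{balanced} if $e\leq q^\rho$.

\subsection{Unbalanced types are negligible}

A type is contained in the group defined by the five equations $\zeta^{n_iv_i}=1$. The order of this group is the index of the lattice generated by the $n_iv_i$. It divides $\Delta n_in_j$ for all $i\neq j$. So it divides $\Delta q^2/e_i$ for every $i$, and hence $\Delta q^2/e$. By lemma~\ref{l:three}(a), the type has weight at most $Cq/\sqrt e$.

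Consider an unbalanced type in $Z(R)$. Set $e_*=\min e_i$ and $n=q/e_*\in S$. We have $e>n^\rho$ and, by~\eqref{e:coprime}, $e\geq e_*^5/\Delta^4$. Writing $e^{-1/2}=e^{-9/20}e^{-1/20}$, we bound the weight by
$$Cn^{1-\rho/20}e_*^{-5/4}.$$
From $e\leq ne_*$, we also get $e_*\leq\Delta n^{1/4}$. For given $n$ and $e_*$, a type is determined by five divisors of $ne_*$, so the divisor bound leaves at most $Cn^{\rho/40}$ choices. We sum over $e_*$ and $n$:
\begin{equation}\label{e:unbalanced}
\w(\text{unbalanced types in }Z(R))\leq C\sum_{n\in S}n^{1-\rho/40}.
\end{equation}

\subsection{A random common divisor}\label{ss:random}

Let $\Lambda$ be a large power of $2$. We consider the balanced types with
$$\Lambda<\log q\leq2\Lambda.$$
In order to apply lemma~\ref{l:three}(c), we want to attach to each integer $n$ a large divisor $D(n)$, in such a way that the five orders $n_i$ of a type receive the same divisor.

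The letter $\ell$ denotes a prime number. Set
$$y=\rho\Lambda,\qquad b_\ell=\min\big(1-\rho,\sqrt{\ell/y}\big).$$
We mark each pair $(\ell,j)$, $j\geq1$, independently with probability $b_\ell$. Let $\tau_\ell(n)$ be the largest $j\leq v_\ell(n)$ such that $(\ell,j)$ is marked, or $0$ if there is none. We define
$$D(n)=\prod_{\ell\leq y}\ell^{\max(\tau_\ell(n)-1,0)}\prod_{\ell>y}\ell^{\tau_\ell(n)}.$$

Fix a type. The event that no pair $(\ell,j)$ with $v_\ell(q/e)<j\leq v_\ell(q)$ is marked has probability
\begin{equation}\label{e:proba}
\varpi=\prod_\ell(1-b_\ell)^{v_\ell(e)}.
\end{equation}
On this event, $D(q)=D(n_1)=\cdots=D(n_5)=D(q/e)$. The event is independent of $D(q/e)$. The expectation of $v_\ell(n)-\tau_\ell(n)$ is at most $(1-b_\ell)/b_\ell$, so Chebyshev's estimate gives
$$\mathbb{E}\log\frac{q/e}{D(q/e)}\leq\sum_{\ell\leq y}\frac{\log\ell}{b_\ell}+2\rho\log q\leq2\sqrt y\sum_{\ell\leq y}\frac{\log\ell}{\sqrt\ell}+4\rho\Lambda\leq C_2\rho\Lambda,$$
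where $C_2$ is absolute. Set $C_3=2C_2+2$. We say that the type is \emph{caught} if the above event occurs and if
$$q/D(q)\leq\exp(C_3\rho\Lambda).$$
As $\log e\leq2\rho\Lambda$, Markov's inequality shows that each of our types is caught with probability at least $\varpi/2$. We now fix $\rho=c_0/(6C_3)$.

\begin{lemm}\label{l:sqrt}
Let $\Lambda$ be large and fix the marks. If $Z$ is a union of caught types with the same value $D(q)=D$, then $\w(Z)\leq C|Z|^{1/2}$.
\end{lemm}

\begin{proof}
Assume that $Z$ is not empty and let $Y=\{\zeta^D:\zeta\in Z\}$. We have $D\geq\exp(\Lambda/2)$. The points of $Y$ have order at most $\exp(C_3\rho\Lambda)$, so $|Y|\leq\exp(3C_3\rho\Lambda)\leq D^{c_0}$. By lemma~\ref{l:three}(c), it suffices to prove that $D^2|Y|\leq C|Z|$. We show that, for $\zeta$ in $Z$, at least a fixed proportion of the coset $\zeta\U_D^2$ has the same type as $\zeta$.

This coset corresponds to the vectors $k'=k+(q/D)z$, with $z$ uniform in $(\Z/D\Z)^2$. By the Chinese remainder theorem, we can argue one prime at a time, and only the primes $\ell$ dividing $D$ matter. Let $j=v_\ell(q/D)$. Since $D$ divides $q/e$, we have $j\geq v_\ell(e)$. If the inequality is strict, the $\ell$-part of the type does not change. This is always the case for $\ell\leq y$, by definition of $D$.

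Suppose that $\ell>y$ and $j=v_\ell(e)$. The $\ell$-part of the type is unchanged if none of the five numbers $\langle v_i,k'\rangle$ is divisible by $\ell^{j+1}$. For $\Lambda$ large, $\ell$ does not divide any $v_i$, so this has probability at least $1-5/\ell$. There are at most $2\Lambda$ such primes. The required proportion is thus at least $(1-5/y)^{2\Lambda}\geq\exp(-20/\rho)$.
\end{proof}

\subsection{Two counting lemmas}

For a finite Galois invariant set $R'\subset\U$, we define
$$\alpha_q(R')=q^{-1/2}|R'\cap\U_q|\leq|R'|^{1/2}.$$
We write $\varpi(\zeta)$ for the number~\eqref{e:proba} attached to the type of $\zeta$. The following lemmas are proved in the appendices.

\begin{lemm}\label{l:count}
If $\Lambda$ is large and $\log q\leq2\Lambda$, then
$$\sum_{\zeta\in Z(R')\text{ of order }q}\varpi(\zeta)^{-4}\leq C\alpha_q(R')^4.$$
\end{lemm}

\begin{lemm}\label{l:cube}
One has $\sum_{q\geq1}\alpha_q(R')^3\leq C|R'|^{3/2}$.
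\end{lemm}

\subsection{The conclusion}

Fix $\epsilon\in(0,1)$. Let $Z_\Lambda$ be the union of the balanced types in $Z(R)$ with $\Lambda<\log q\leq2\Lambda$. Let $R_\Lambda$ be the set of elements of $R$ whose order $n$ satisfies $\Lambda/2<\log n\leq2\Lambda$. Given the marks, we partition $R_\Lambda$ into Galois invariant sets $R_{\Lambda,D}$ according to the value of $D(n)$. A caught type in $Z_\Lambda$ with $D(q)=D$ is contained in $Z(R_{\Lambda,D})$. Our lower bound on the probability of being caught gives
\begin{equation}\label{e:expectation}
\w(Z_\Lambda)\leq2\,\mathbb{E}\sum_DS_D,\qquad\text{where}\qquad S_D=\sum_{\substack{\mathbf{t}\subset Z_\Lambda\text{ caught type}\\ D(q)=D}}\frac{\w(\mathbf{t})}{\varpi(\mathbf{t})}.
\end{equation}
We fix the marks and a value $D$ such that $r=|R_{\Lambda,D}|$ is positive, and we write $\alpha_q=\alpha_q(R_{\Lambda,D})$. An integer $q$ is called \emph{rich} if $\alpha_q\geq\epsilon\sqrt r$. We split $S_D$ in two parts.

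\medskip
\noindent\textbf{Types with $q$ rich and $\varpi>\epsilon$.} By lemma~\ref{l:cube}, there are at most $C\epsilon^{-3}$ rich integers. Since $\alpha_q\leq r/\sqrt q$, each of them is at most $\epsilon^{-2}r$. The types of order $q$ are disjoint subsets of $\U_q^2$. So this part of $S_D$ is at most
$$C\epsilon^{-6}r\sup_{\log q>\Lambda}\frac{\w(\U_q^2)}q.$$
By lemma~\ref{l:three}(b), this is at most $\epsilon r$ for $\Lambda\geq\Lambda_0(\epsilon)$.

\medskip
\noindent\textbf{The other types.} Let $Z'$ be their union. At a point of $Z'$, either $q$ is not rich or $\varpi^{-3}\leq\epsilon\varpi^{-4}$. Lemmas~\ref{l:count} and~\ref{l:cube} give
$$\sum_{\zeta\in Z'}\varpi(\zeta)^{-3}\leq C\sum_{q\text{ not rich}}\alpha_q^4+C\epsilon\sum_q\alpha_q^4\leq C\epsilon\sqrt r\sum_q\alpha_q^3\leq C\epsilon r^2.$$
For $m\geq0$, let $Z'_m$ be the part of $Z'$ where $2^m\leq\varpi^{-1}<2^{m+1}$. It is a union of caught types and $|Z'_m|\leq C\epsilon8^{-m}r^2$. By lemma~\ref{l:sqrt}, this part of $S_D$ is at most
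$$\sum_{m\geq0}2^{m+1}\w(Z'_m)\leq C\sqrt\epsilon\,r\sum_{m\geq0}2^{-m/2}.$$

\medskip
\noindent\textbf{Combining the estimates.} We have shown that $S_D\leq C\sqrt\epsilon\,|R_{\Lambda,D}|$. Hence~\eqref{e:expectation} gives $\w(Z_\Lambda)\leq C\sqrt\epsilon\,|R_\Lambda|$ for $\Lambda\geq\Lambda_0(\epsilon)$. An element of $R$ belongs to at most two of the sets $R_\Lambda$. The balanced types not yet considered have order bounded in terms of $\epsilon$, so their total weight is at most $C_\epsilon$ by lemma~\ref{l:three}(a). With lemma~\ref{l:reduction} and~\eqref{e:unbalanced}, we obtain
$$\log\Nm\big(\Psi(\beta_1),\ldots,\Psi(\beta_5)\big)\leq C\sqrt\epsilon\deg\Psi+C\sum_{n\in S}n^{1-\rho/40}+C_\epsilon.$$
Finally, $n^{1-\rho/40}\leq\epsilon\varphi(n)$ for all but finitely many $n$. As $C$ does not depend on $\epsilon$, theorem~\ref{t:gcd} follows.\hfill$\square$

\appendix

\section{Proof of lemma~\ref{l:count}}

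For a type $\mathbf{t}=(q;e_1,\ldots,e_5)$, set
$$p(\mathbf{t})=\frac{|\mathbf{t}|}{q^2},\qquad p_0(\mathbf{t})=\prod_{i=1}^5\frac{\varphi(n_i)}q.$$
The second number is the probability that five independent elements of $\U_q$ have orders $n_1,\ldots,n_5$. So the sum of $p_0$ over the types of order $q$ in $Z(R')$ is at most $(|R'\cap\U_q|/q)^5$. H\"older's inequality gives
$$\sum_{\zeta\in Z(R')\text{ of order }q}\varpi(\zeta)^{-4}\leq q^2\left(\frac{|R'\cap\U_q|}q\right)^4I^{1/5}=\alpha_q(R')^4I^{1/5},\qquad I=\sum_{\mathbf{t}}p^5p_0^{-4}\varpi^{-20},$$
where the last sum is over all types of order $q$. By the Chinese remainder theorem, $I=\prod_{\ell|q}I_\ell$, where $I_\ell$ is the same sum for the order $\ell^{v_\ell(q)}$. We have to bound this product.

Let $z_\ell=(1-b_\ell)^{-20}$. Then $z_\ell\leq\rho^{-20}$ and $z_\ell\leq1+Cb_\ell$. For fixed $\ell$, the number $b_\ell$ tends to $0$ as $\Lambda\to\infty$. So, for $\Lambda$ large, $z_\ell\leq\frac34\ell$ for every prime $\ell$.

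Suppose that $\ell$ divides $\Delta$, and let $j=v_\ell(e)$. By~\eqref{e:coprime}, one of the $v_\ell(e_i)$ equals $j$ and the others are bounded. There are boundedly many such local types, and they satisfy $p\leq C\ell^{-j}$ and $p_0\geq c\ell^{-j}$. Hence $I_\ell\leq C\sum_{j\geq0}(z_\ell/\ell)^j\leq C$.

Suppose that $\ell$ does not divide $\Delta$. The equations $\langle v_i,k\rangle=0$ define five distinct lines modulo $\ell$. The local type with all $e_i=1$ has $p=1-5/\ell+4/\ell^2$ and $p_0=(1-1/\ell)^5$, so it contributes $1-5/\ell+O(\ell^{-2})$. In any other local type, exactly one of the $e_i$ differs from $1$. If it equals $\ell^j$, then $p\leq\ell^{-j}$ and $p_0\geq\ell^{-j}(1-1/\ell)^5$. Therefore
$$I_\ell\leq1-\frac5\ell+\frac C{\ell^2}+5\left(1-\frac1\ell\right)^{-20}\sum_{j\geq1}\left(\frac{z_\ell}\ell\right)^j\leq1+C\left(\frac{b_\ell}\ell+\frac1{\ell^2}\right).$$
The product is bounded, because
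$$\sum_{\ell|q}\frac{b_\ell}\ell\leq\frac1{\sqrt y}\sum_{\ell\leq y}\frac1{\sqrt\ell}+\frac{2\Lambda}y\leq2+\frac2\rho.$$
This proves the lemma.\hfill$\square$

\section{Proof of lemma~\ref{l:cube}}

Let $u_q=q^{-1/2}\mathbf{1}_{\U_q}$, a unit vector of $L^2(\U)$ for the counting measure. As $\alpha_q(R')=\langle u_q,\mathbf{1}_{R'}\rangle$, it suffices to show that $f\mapsto(\langle u_q,f\rangle)_q$ is bounded from $L^2$ to $L^3$. The Gram matrix of the $u_q$ is a gcd matrix of the kind studied by G\'al~\cite{Ga}, and we use its product structure.

We may restrict to orders whose prime factors lie in a finite set, provided that the bound does not depend on this set. The operator is then the tensor product of the operators
$$K_\ell:f\mapsto(\langle u_{\ell^j},f\rangle)_{j\geq0},$$
acting on functions on the roots of unity of $\ell$-power order. Since $2\leq3$, Minkowski's integral inequality bounds its norm by the product of the norms $\|K_\ell\|_{2\to3}$. So it is enough to prove that $\|K_\ell\|_{2\to3}^3\leq1+C\ell^{-3/2}$.

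Set $\omega=\ell^{-1/2}$. We have $\langle u_{\ell^j},u_{\ell^{j'}}\rangle=\omega^{|j-j'|}$, and Schur's test gives $\|K_\ell\|_{2\to2}^2\leq(1+\omega)/(1-\omega)$. This settles the case of bounded $\ell$, and we may assume that $\|K_\ell\|_{2\to2}^2\leq1.1$.

Let $\|f\|_2=1$ and let $m$ be the maximum of $|\langle u_{\ell^j},f\rangle|$, attained at $j_0$. If $m\leq0.9$, then $\|K_\ell f\|_3^3\leq1.1m\leq1$. Otherwise, the component of $f$ orthogonal to $u_{\ell^{j_0}}$ has norm $s=\sqrt{1-m^2}<\frac12$, and
$$\Big(\sum_{j\neq j_0}|\langle u_{\ell^j},f\rangle|^2\Big)^{1/2}\leq2\omega+1.05s.$$
It follows that
$$\|K_\ell f\|_3^3\leq m^3+(2\omega+1.05s)^3\leq1-s^2+2s^3+C\omega^3\leq1+C\ell^{-3/2},$$
which proves the lemma.\hfill$\square$

\end{document}
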